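# A short bijective proof that two trees can share a restricted U-polynomial

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aliste-Prieto, de Mier and Zamora constructed non-isomorphic trees $Y_{k,l}$ and $Z_{k,l}$ with the same $U_{k+l+2}$-polynomial and distinct $U_{k+l+3}$-polynomials. Their proof is a computation with a rooted $U$-polynomial. We give a bijective proof that needs no polynomial computation. Among the sets of at most $k+l+3$ edges, the bijection matches all but four in each tree, and the theorem follows by inspecting these four.

## 1. The theorem

A *cut* of a tree $T$ is any set $S$ of edges. Its *type* $\lambda(S)$ is the multiset of orders of the $|S|+1$ components of $T-S$. Writing $\mathbf x_\lambda=x_{\lambda_1}x_{\lambda_2}\cdots$, the *restricted $U$-polynomial* [1] is

$$U_m(T)=\sum_{S\subseteq E(T),\ |S|\le m}\mathbf x_{\lambda(S)}.$$

It consists of the terms of degree at most $m+1$ in the $U$-polynomial of Noble and Welsh [3], which for trees is equivalent to Stanley's chromatic symmetric function [6]. This is also the convention stated and used in [2], although the summation bound displayed in Section 4 of its arXiv version is off by one.

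For rooted trees $G$ and $H$, form $G\odot H$ from disjoint copies by identifying the roots. Form $G\cdot H$ by instead joining the roots with a new edge, keeping the root of $G$ as the root. Let $A_0$ and $B_0$ be the three-vertex path, rooted at its centre and at an end respectively, and put

$$A_i=A_{i-1}\cdot B_{i-1},\qquad B_i=B_{i-1}\cdot A_{i-1}. \tag{1}$$

For $k,l\ge0$, define the unrooted trees

$$Y_{k,l}=(A_k\odot A_l)\cdot(B_k\odot B_l),\qquad Z_{k,l}=(A_l\odot B_k)\cdot(B_l\odot A_k).$$

**Theorem.** *Let $k,l\ge 0$, $Y=Y_{k,l}$ and $Z=Z_{k,l}$.*

1. *$U_{k+l+2}(Y)=U_{k+l+2}(Z)$.*
2. *The number of cuts of size $k+l+3$ that leave no isolated vertex is exactly one greater in $Z$ than in $Y$.*

*In particular, $U_{k+l+3}(Y)\ne U_{k+l+3}(Z)$, and $Y$ and $Z$ are not isomorphic.*

### Previous results

Orellana and Scott [4] gave non-isomorphic trees with the same $U_2$. Smith, Smith and Tian [5] found by computer the smallest pairs with the same $U_m$ for $m\le4$. Aliste-Prieto, de Mier and Zamora [1] obtained pairs for every $m$ from solutions of the Prouhet–Tarry–Escott problem. That proof concerns a different family of trees, and it derives a bijection of cuts from identities between power sums.

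Part 1 and the last sentence of the theorem above are the main theorem of their later paper [2, Theorem 12]. The proof there is the only one I know of. It introduces a rooted $U$-polynomial $U^r$, proves two product formulas, and factors $U^r(A_k)-U^r(B_k)$ by induction. It then uses weighted deletion–contraction and an auxiliary operator to compute $U(Y)-U(Z)$, and finally extracts the terms of lowest degree.

### What is new

The contribution is the proof in Section 2, which also gives the sharper form of non-equality in part 2. It uses only the definitions above, and one bijection proves both parts. It also explains the threshold $k+l+3$: an unmatched cut must contain three disjoint sets of edges, of sizes $1$, $k+1$ and $l+1$.

Two observations come from [2]: that $A_i$ and $B_i$ are isomorphic as unrooted trees, and that cuts avoiding the central edge of $Y$ and $Z$ cancel. Our lemma can be viewed as a bijective counterpart of [2, Proposition 11]. No result of [2] is assumed.

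## 2. The proof

Let $A_{-1}$ be a single edge rooted at an end, and let $B_{-1}$ be a single vertex. Then (1) also holds for $i=0$. Unwinding (1) gives the following descriptions.

- $A_k$ is $A_{-1}$ with its root joined to the roots of $B_{-1},B_0,\dots,B_{k-1}$.
- $B_k$ is $B_{-1}$ with its root joined to the roots of $A_{-1},A_0,\dots,A_{k-1}$.

In each tree, call these $k+1$ joining edges the *spokes*, and number them $0,\dots,k$ in the order listed. A cut *strips* $A_k$ or $B_k$ if it contains all of that tree's spokes. Directly from (1):

$$\text{For } i\ge0,\ A_i \text{ and } B_i \text{ are the same tree, rooted at opposite ends of spoke } i. \tag{2}$$

**Lemma.** *For each $k\ge0$ there is a bijection $\varphi_k$ from the non-stripping cuts of $A_k$ to the non-stripping cuts of $B_k$ that preserves the type and the order of the root component.*

*Proof.* Fix $j\in\{0,\dots,k\}$, and consider the cuts whose last uncut spoke is spoke $j$. Deleting the later spokes from $A_k$ and from $B_k$ leaves the forests

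$$A_j\sqcup\bigsqcup_{j\le i<k}B_i\qquad\text{and}\qquad B_j\sqcup\bigsqcup_{j\le i<k}A_i .$$

By (2), there is an isomorphism between them that takes spoke $j$ to spoke $j$. Use it to transfer the rest of the cut, which is an arbitrary set of edges avoiding spoke $j$. This preserves the type. It also matches the root components, since on each side the root component is the one containing spoke $j$. ∎

*Proof of the theorem.* Both $Y$ and $Z$ are assembled from the same edge-disjoint pieces: a *central edge*, a *first pair* $A_k,B_k$, and a *second pair* $A_l,B_l$. The pairs are separate copies even when $k=l$. The two members of each pair are rooted at opposite ends of the central edge. Exchanging the positions of the members of *either* pair turns $Y$ into $Z$, and $Z$ into $Y$.

Call a cut of $Y$ or $Z$ *exceptional* if it satisfies all three of these conditions:

- **(a)** it contains the central edge;
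- **(b)** it strips a member of the first pair;
- **(c)** it strips a member of the second pair.

We match the non-exceptional cuts of $Y$ with those of $Z$, according to the first condition that fails.

- *If (a) fails,* keep the same edges. The four root components merge into one in both trees, so the type is unchanged.
- *If (b) is the first to fail,* exchange the members of the first pair. Replace $A_k$ with its cut $S$ by $B_k$ with the cut $\varphi_k(S)$. Replace $B_k$ with its cut $S'$ by $A_k$ with the cut $\varphi_k^{-1}(S')$. Keep the rest of the cut. By the lemma, the component at each end of the central edge keeps its order, and the other components keep their multiset of orders.
- *If (c) is the first to fail,* do the same with the second pair and $\varphi_l$.

Each rule preserves which of (a), (b), (c) hold, and is undone by the same rule applied from $Z$ to $Y$. We therefore have a type-preserving, and hence size-preserving, bijection between the non-exceptional cuts of $Y$ and of $Z$.

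An exceptional cut has at least $1+(k+1)+(l+1)=k+l+3$ edges. This proves part 1.

Each tree has exactly four exceptional cuts of size $k+l+3$. Each consists of the central edge and the spokes of one member of each pair. Three of them strip $A_k$ or $A_l$, and so isolate a vertex, namely a copy of $B_{-1}$. The fourth strips $B_k$ and $B_l$. In $Y$ it isolates their common root. In $Z$ it leaves the components $A_{-1},\dots,A_k$ and $A_{-1},\dots,A_l$, none of which is a single vertex. This proves part 2.

The number in part 2 is the sum of the coefficients in $U_{k+l+3}$ of the monomials of degree $k+l+4$ not divisible by $x_1$. Hence $U_{k+l+3}(Y)\ne U_{k+l+3}(Z)$, and the trees are not isomorphic. ∎

## 3. Two remarks

Neither remark is needed for the proof.

**The whole first difference.** The four exceptional cuts also give the lowest-degree terms computed in [2]. Let $p=3\cdot2^k$ and $q=3\cdot 2^l$ be the orders of $A_k$ and $A_l$. In each of these cuts, the spokes with positive numbers detach branches that contribute the factor

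$$M=\prod_{i=0}^{k-1}x_{3\cdot2^i}\prod_{j=0}^{l-1}x_{3\cdot2^j}.$$

The remaining four components contribute as follows.

| Stripped pieces | In $Y$ | In $Z$ |
|---|---|---|
| $A_k,\ A_l$ | $x_1^2x_3x_{p+q-1}$ | $x_1^2x_{p+1}x_{q+1}$ |
| $A_k,\ B_l$ | $x_1x_2x_px_{q+1}$ | $x_1x_2^2x_{p+q-1}$ |
| $B_k,\ A_l$ | $x_1x_2x_{p+1}x_q$ | $x_1x_2^2x_{p+q-1}$ |
| $B_k,\ B_l$ | $x_1x_2^2x_{p+q-1}$ | $x_2^2x_px_q$ |

Subtracting the column sums shows that $U_{k+l+3}(Y)-U_{k+l+3}(Z)$ equals

$$M\Big[(x_1^2x_3-x_1x_2^2)\,x_{p+q-1}-(x_1x_{p+1}-x_2x_p)(x_1x_{q+1}-x_2x_q)\Big].$$

The bracket is the expression that ends the proof in [2].

**Arbitrary starting trees.** The shapes of $A_{-1}$ and $B_{-1}$ played no role in the bijection. Part 1 therefore holds when (1) is started at $i=0$ from any two rooted trees, even if the two pairs are grown from different starting trees.

## References

[1] J. Aliste-Prieto, A. de Mier and J. Zamora, *On trees with the same restricted U-polynomial and the Prouhet–Tarry–Escott problem*, Discrete Math. 340 (2017), 1435–1441. arXiv:1509.09210.

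[2] J. Aliste-Prieto, A. de Mier and J. Zamora, *On the smallest trees with the same restricted U-polynomial and the rooted U-polynomial*, Discrete Math. 344 (2021), 112255. arXiv:2002.08186. Statement numbers refer to the arXiv version.

[3] S. D. Noble and D. J. A. Welsh, *A weighted graph polynomial from chromatic invariants of knots*, Ann. Inst. Fourier 49 (1999), 1057–1087.

[4] R. Orellana and G. Scott, *Graphs with equal chromatic symmetric functions*, Discrete Math. 320 (2014), 1–14. arXiv:1308.6005.

[5] I. Smith, Z. Smith and P. Tian, *Symmetric chromatic polynomial of trees*, arXiv:1505.01889 (2015).

[6] R. P. Stanley, *A symmetric function generalization of the chromatic polynomial of a graph*, Adv. Math. 111 (1995), 166–194.
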